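# A simpler proof of the Zhu–Ge theorem on quaternary codes of composition [2,1,1]

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *word* is a vector over {0,1,2,3} with two 1s, one 2, one 3 and all other entries 0. Let $A(n,d)$ be the largest size of a set of words of length $n$ with pairwise Hamming distance at least $d$. Put
$$U_5(n)=n\left\lfloor \frac{n-1}2\right\rfloor,\qquad U_6(n)=\left\lfloor \frac n2\left\lfloor \frac{n-1}3\right\rfloor\right\rfloor .$$

**Theorem (Zhu and Ge [1]).**

1. $A(n,5)=U_5(n)$ for $n\ge12$, $n\ne13$. For $n=4,5,6,7$ the values are $1,2,6,10$. For $n=8,9,10,11,13$ they are at least $18,27,36,48,72$.
2. $A(n,6)=U_6(n)$ for $n\ge6$, $n\ne7$. For $n=4,5,7$ the values are $1,1,4$.

**Previous work.** The proof in [1] is the only proof of the whole theorem that I know. It treats residue classes and ranges of $n$ in eighteen separate theorems. It quotes existence theorems for pairwise balanced, group divisible, resolvable and transversal designs. Apart from the exceptional lengths, it uses 176 computer-found ingredients with up to 285 coordinates. The sequel [2] studies the related super-simple Room squares. Chee et al. [3] treat general compositions using the Lamken–Wilson theory, but only for sufficiently large lengths in certain congruence classes.

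**What is new.** The proof below quotes no existence theorem for designs or codes. It uses only finite rings and Hall's marriage theorem.

- Distance five follows from one construction (Proposition 2). It produces length $2k+h$ from length $h$, for both parities, by copying four small patterns onto parallelograms.
- Distance six follows from one explicit formula (Lemma 4) and one standard weighting construction (Lemma 5).
- The inductions still need starting tables, but only 84 ingredients, nearly all one or two lines long. They are printed in Section 5.

Section 6 treats the exceptional lengths. It includes the upper bounds there, which [1] states without proof.

**Credit.** Many table entries were found by Zhu and Ge. They are reprinted as explicit data, and no lemma of [1] is assumed. The pairs in Lemma 1 form a partitionable set in the sense of [4]. The pattern $P_0$ is modelled on the frame starters of Dinitz and Stinson [5], and the three-colouring in Section 3 is a device of Stern and Lenz [6]. Filling and weighting are Wilson's methods [7], adapted to codes by Chee, Ge and Ling [8]. The shortening step in Section 4 is as in [1].

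## 2. Notation and upper bounds

Coordinates are called *points*. Write $\langle a,b,c,d\rangle$, or just $abcd$, for the word with 1 at $a$ and $b$, 2 at $c$, and 3 at $d$. Two words *meet* at a point if both are nonzero there. They *agree* there if they have the same nonzero symbol. Thus
$$\text{distance}=8-\#\text{meetings}-\#\text{agreements}.\tag{1}$$

At distance 5, the words with 2 at a given point have disjoint pairs of 1s. Hence $A(n,5)\le U_5(n)$.

At distance 6, the words with 1 at a given point meet nowhere else. Their number, the *degree* of the point, is therefore at most $\lfloor (n-1)/3\rfloor$. Hence $A(n,6)\le U_6(n)$.

A code attaining the relevant bound is called *full*.

## 3. Distance five

### 3.1 Parallelograms

Call $k=4u+1$ *admissible* if $k\in\{9,13,17,25\}$, or if $k>1$ is a product of primes that are all $\equiv1\pmod4$ and at least 29.

Given pairs $(y_j,z_j)$ in an abelian group, put
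$$\Sigma_j=\{\pm y_j,\pm z_j\},\qquad \Delta_j=\{\pm y_j\pm z_j\}.$$
These are the sides and diagonals of the *parallelograms of class $j$*, namely the translates of $\{0,y_j,y_j+z_j,z_j\}$. Two classes are *independent* if their sets $\Sigma_j\cup\Delta_j$ are disjoint.

**Lemma 1.** For admissible $k=4u+1$ there are an abelian group $G$ of order $k$ and pairs $(y_j,z_j)$, $1\le j\le u$, such that:

- (a) the $\Sigma_j$ partition $G\setminus\{0\}$, so do the $\Delta_j$, and $\Sigma_j\cap\Delta_j=\emptyset$;
- (b) no two parallelograms share three vertices;
- (c) $(y_2,z_2)=(y_1-z_1,\;y_1+z_1)$;
- (d) if $k\ge17$ and $J$ is $\{1,3\}$ or $\{1,\dots,f\}$ with $4\le f\le u$, then some permutation $\sigma$ of $J$ sends each class to a class independent of it.

*Proof.* For $k\ne25$ take $G=\mathbb F_9$ if $k=9$, and $G=\mathbb Z_k$ otherwise. Choose $i$ with $i^2=-1$. The group $\{\pm1,\pm i\}$ acts freely on $G\setminus\{0\}$. Let the $y_j$ represent its orbits, and put $z_j=iy_j$. Then $\Sigma_j$ is an orbit, and so is $\Delta_j=(1-i)\Sigma_j$.

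These two orbits differ: the difference between one of $\pm1,\pm i$ and one of $\pm1\pm i$ has norm 1 or 5, so it is a unit. This gives (a). Among three vertices of a parallelogram, the diagonal is the one pair whose difference lies in a different orbit from the other two. So the three vertices determine the parallelogram, giving (b).

We have $(1-i)^{4l}-1=-5,15,-65,255$ for $l=1,2,3,4$. Hence we may take $y_j=(1-i)^{j-1}$ for $j\le\min(u,5)$, which gives (c). The class with sides $\Sigma$ is independent of all classes except those with sides $\Sigma$ or $(1-i)^{\pm1}\Sigma$. For $J=\{1,3\}$, exchange the two classes. For $f=4,5$, take $\sigma(j)=j+2 \bmod f$. For $f\ge6$, each class is independent of at least $f-3\ge f/2$ classes of $J$, and Hall's theorem gives $\sigma$.

For $k=25$ take $G=\mathbb F_5(\sqrt2)$ and $\lambda=1+\sqrt2$. Then $\lambda^3=2$, the element $\lambda$ generates the twelve nonzero squares, and $\sqrt2$ is a nonsquare. For $l=0,1,2$, let classes $2l+1$ and $2l+2$ be
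$$(\lambda^{2l},\lambda^{2l+1})\quad\text{and}\quad(-\sqrt2\,\lambda^{2l},\sqrt2\,\lambda^{2l+1}).$$
Since $1-\lambda=-\sqrt2$ and $1+\lambda=\sqrt2\,\lambda$, we have $\Delta_j=\sqrt2\,\Sigma_j$. This gives (a) and (c). In any one parallelogram, sides and diagonals have opposite quadratic characters, which gives (b). Distinct classes of the same parity are independent. For (d), cycle the odd classes of $J$ and the even classes separately. ∎

### 3.2 The construction

**Proposition 2.** Let $k$ be admissible. Suppose that $h\in\{0,2\}$, or that
$$k\ge17,\quad 12\le h\le k-1,\quad h\ne13,\quad (k,h)\ne(17,14).$$
If there is a full distance-5 code of length $h$, then there is one of length $2k+h$. (For $h=0,2$ the empty code is full.)

*Proof.* Take the *old* points $G\times\{0,1\}$, forming layers 0 and 1, and $h$ *new* points carrying the given code. For each class $j$ and each $x\in G$, name the corners
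$$p=x,\qquad q=x+y_j,\qquad r=x+y_j+z_j,\qquad s=x+z_j.$$
Small letters denote layer 0 and capitals layer 1. We assign to each class one of the patterns below and write it on every parallelogram of that class.

Greek letters are new points and do not depend on $x$. A class with pattern $P_e$ has $e$ new points of its own, the first $e$ of $\alpha,\beta,\gamma,\delta$. Primes and stars are explained below.

For checking, each word is followed by its *steps*. Those before the bar go from its 2 to its 1s, and those after the bar go from its 3 to its 1s. Only old points are considered. The signs →, ↑, ←, ↓, · denote the displacements $y_j,z_j,-y_j,-z_j,0$. The two digits are the initial and final layers.

```
P0                             P2
qspr   →00 ↑00 | ↓00 ←00       qspR   →00 ↑00 | ↓10 ←10
QSPR   →11 ↑11 | ↓11 ←11       QSPr   →11 ↑11 | ↓01 ←01
prQS   ←10 ↑10 | ↓10 →10       prQs   ←10 ↑10 | ↓00 →00
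PRqs   ←01 ↑01 | ↓01 →01       PRqS   ←01 ↑01 | ↓11 →11
QsrP   ↓01 ←00 | →11 ↑10       Qsrα   ↓01 ←00 |
qSRp   ↓10 ←11 | →00 ↑01       PrαQ           | ←11 ↑10
pRsQ   ↓00 →01 | ←10 ↑11       αrSq   →10     | ↑00
PrSq   ↓11 →10 | ←01 ↑00       αRsQ   →01     | ↑11
                               qSRβ   ↓10 ←11 |
                               pRβq           | ←00 ↑01
                               βqrP   ↓00     | →10
                               βQRp   ↓11     | →01

P3                             P4
qsp*   →00 ↑00 |               qsp*   →00 ↑00 |
QSp*   →01 ↑01 |               QSp*   →01 ↑01 |
qSP*   →10 ↑11 |               QsP*   →11 ↑10 |
αPqp   ←01     | ·01           αPsq   ↓01     | ←01
βpPs   ·10     | ↓00           βpQs   ←10     | ↓00
γpsQ   ↓00     | ←10           γqrP   ↓00     | →10
pRα'q          | ←00 ↑01       pr*Q           | ←10 ↑10
Prβ'q          | ←01 ↑00       PR*Q           | ←11 ↑11
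qQγ'p          | →00 →01       pR*q           | ←00 ↑01
α'pSP  ↓10     | ·10           α'qPR  →10     | ↓10
β'PpS  ·01     | ↓11           β'PqS  ←01     | ↓11
γ'PQs  ←11     | ↓01           γ'QRp  ↓11     | →01
prQS   ←10 ↑10 | ↓10 →10       qSRδ   ↓10 ←11 |
PRSQ   ↓11 →11 | ←11 ↑11       Prδs           | ↓01 →00
QsrP   ↓01 ←00 | →11 ↑10       δsrp   ←00     | ↑00
                               δRQS   ↑11     | →11
```

**Assigning patterns.** Take $J=\emptyset$ if $h\le2$, and $J=\{1,3\}$ if $h=12,14$. Otherwise take $J=\{1,\dots,\lfloor (h+1)/4\rfloor\}$. Give the classes in $J$ pattern $P_4$, except that class 2 gets $P_3$ when $h$ is odd. Give $P_2$ to enough further classes to bring the number of new points to $h$. The hypotheses leave room for this. The remaining classes get $P_0$.

**Primes.** For $j\in J$, the points $\alpha',\beta',\gamma'$ are the points $\alpha,\beta,\gamma$ of class $\sigma(j)$.

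**Stars.** A star in the last position is one of $\alpha,\beta,\gamma$. A star in the third position is one of $\alpha',\beta',\gamma'$. Each trio of starred words has its 1s on pairs of the form $\{a,b\},\{A,B\},\{a,B\}$, where $v=b-a$ is a diagonal. Colour $G$ with the three available new points so that $\chi(x)\ne\chi(x-v)$ for all $x$. This is possible because cycles are 3-colourable.

At parallelogram $x$, give the first word the point $\chi(x)$, the second the point $\chi(x-v)$, and the third the remaining point. For each colour, the pairs of 1s then form a perfect matching of the old points. The three words at one parallelogram have different colours.

**Size.** Pattern $P_e$ has $8+2e$ words, plus one if $e=3$. So we have added $k(8u+2h+\varepsilon)$ words, where $\varepsilon=h\bmod 2$. This equals $U_5(2k+h)-U_5(h)$.

**Distance.** An added word meets a word of the given code at most once. By (1), it remains to prove two claims about distinct added words.

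*Claim A: they do not agree twice.*

First consider two old points. In every pattern a pair of old 1s is a diagonal, apart from $qQ$. A pair of old points carrying 2 and 3 is also a diagonal, except in the four *special* words
$$\alpha Pqp,\qquad \beta pPs,\qquad \alpha'pSP,\qquad \beta'PpS.$$
By Lemma 1(a), a given difference is a side in only one class and a diagonal in only one class. Difference zero occurs only in the single class with pattern $P_3$.

Within a pattern, the table shows no repeated pair of 1s, no repeated step on either side of the bar, and no repeated ordered pair carrying 2 and 3. By Lemma 1(c), those ordered pairs in the special words are the diagonals $qs,Pr,RP,pR$ of class 1. None of these ends a word of $P_4$.

Now suppose that the words agree at a new point. If they are starred, the colouring rules out a second agreement. Otherwise they are translates of one word whose old 1s lie in different layers, or they come from two words with opposite layers in each of the three old positions. Again there is no second agreement.

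*Claim B: if they meet three times, they do not agree and do not meet a fourth time.*

Suppose that they share three old points. By Lemma 1(b), they lie on one parallelogram, or both come from $P_3$ and contain both copies of an element of $G$. The only such pairs are

- in $P_2$: $Qsr\alpha/prQs$, $\;qSR\beta/PRqS$, $\;pR\beta q/qspR$, $\;Pr\alpha Q/QSPr$;
- in $P_3$: $QSp{*}/prQS$, $\;\gamma'PQs/QsrP$, $\;\alpha'pSP/\beta'PpS$.

Each of these satisfies the claim.

Suppose instead that they share a new point and two old points. Distinct classes using the same new point are independent, so the words belong to one class. There are three possible kinds of agreement.

1. *At the new point.* Two starred words of one colour cannot share a side, since that would put them on the same parallelogram. They cannot share a diagonal, by Claim A. The unstarred words with a given symbol at a given new point also share no old pair, as the table shows.
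2. *At an old point, with symbol 1.* No two words of a pattern through the same new point both contain difference zero. So, by Claim A, the words have a step in common. But the table shows that, within a pattern, the words through one new point have no step in common.
3. *At an old point, with symbol 2 or 3.* By Claim A, the pair carrying 2 and 3 in one word is a step of the other. So the first word is special. For $\alpha,\beta,\alpha',\beta'$, the other word would need the step ←00, ↑10, ↑11, ↓10 respectively. It has no such step.

This proves Claim B and the proposition. ∎

### 3.3 The induction

We show by induction that full codes exist for $n\ge12$, $n\ne13$. Proposition 2 gives these lengths:

| $k$ | 9 | 13 | 17 | 25 | 29 |
|---|---|---|---|---|---|
| $n$ | 18, 20 | 26, 28 | 34, 36, 46, 49, 50 | 52, 62, 64–74 | 58, 60, 72–86 |

Every larger admissible $k$ gives all $n$ with $2k+14\le n\le3k-1$. Take the primes
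$$37,\,41,\,53,\,61,\,73,\,101,\,137,\,197,\,281,\,409,\,601,\,881$$
and their multiples by powers of 29. Consecutive terms $k<k'$ satisfy $2k'+14\le3k$, so every $n\ge88$ is covered. The remaining 39 lengths are in Table 1.

## 4. Distance six

A code of length $n$ is full exactly when its degrees fall short of $\lfloor (n-1)/3\rfloor$ by at most 1 in total. By parity, a full code has no shortfall unless $n\equiv5\pmod6$. A *free pair* is a pair of points contained in the support of no word.

A *group divisible code* (GDC) is a distance-6 code whose points are partitioned into groups so that:

- no word is nonzero at two points of one group;
- for $x,y$ in different groups, some word has 1 at $x$ and is nonzero at $y$.

Type $g^th^1$ means $t$ groups of size $g$ and one of size $h$. If there are $m$ points in all, a point in a group of size $g$ has degree $(m-g)/3$.

To *fill* a GDC, adjoin $w\le2$ points, and put a full code on each group together with these points. If $w=2$, require the adjoined points to be a free pair in all but at most one of the filling codes. Words from different pieces meet at most once, so the distance is still 6.

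**Lemma 3.** The filled code is full in each of the following cases.

- (i) $w\in\{1,2\}$, all group sizes are multiples of 3, and at most one filling code has length $\equiv5\pmod6$.
- (ii) The type is $g^4$, $w=0$ and $g\not\equiv5\pmod6$.
- (iii) The type is $g^4$, $w=1$ and $g\equiv1\pmod6$.

*Proof.* Ignoring the shortfall of the filling codes, a point of the GDC has degree
$$\frac{m-g}3+\left\lfloor\frac{g+w-1}3\right\rfloor=\left\lfloor\frac{m+w-1}3\right\rfloor .$$
In (i), each adjoined point likewise has the maximum degree $m/3$, and the filling codes lose at most 1 in total. In (ii) nothing is lost. In (iii), the only loss is at the adjoined point, whose degree $4(g-1)/3$ is one below the maximum. ∎

**Lemma 4.** There is a GDC of type $g^4$ for every $g\ge7$.

*Proof.* Choose a permutation $\phi$ of $\mathbb Z_g$ with $2\phi(x)-x\in\{1,2\}$. For odd $g$ take $\phi(x)=(x+1)/2$. For even $g$ take $\phi(2y-1)=y$ and $\phi(2y-2)=y+g/2$ for $1\le y\le g/2$.

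The groups are four copies of $\mathbb Z_g$. A support is a tuple $(a,b,c,d)$ with one entry from each. Use two families:

- all tuples with $c=a+b$ and $d=a-b$, with the 1s on $a,b$;
- all tuples with $a=\phi(c+d)$ and $b=\phi(c-d)+1$, with the 1s on $c,d$.

Within a family, a position carrying 1 and any other position take each pair of values exactly once. The two positions not carrying 1 take each pair of values at most twice. Put 2, 3 on the first occurrence and 3, 2 on the second. Each family then has distance 6.

Words from different families never agree, so it suffices to show that they cannot meet three times. Each of the forms
$$2a-c-d,\qquad 2b-c+d,\qquad 2(a+b-c),\qquad 2(a-b-d)$$
omits a different variable, and all four vanish on the first family. On the second family their values are $e,\ e',\ e+e',\ e-e'$, with $e\in\{1,2\}$ and $e'\in\{3,4\}$. These are nonzero modulo $g$. ∎

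**Lemma 5.** Let $t=8$, or let $t\ge5$ be coprime to 6. For $0\le x\le t$ and $0\le j\le 2t$ there is a GDC of type $(6t)^4(6x)^1(3j)^1$. The same holds for $t=4$, $x=0$.

*Proof.* In $\mathbb F_8$ or $\mathbb Z_t$, choose $\lambda_1,\dots,\lambda_5$ with invertible differences. On six copies of the ring take the blocks
$$(a+\lambda_1b,\ \dots,\ a+\lambda_5b,\ b).$$
Two elements of different copies lie in exactly one block. For $t=4$, use $\mathbb F_4$ and omit the fifth copy.

Replace each element of the first four copies by 6 points. Replace $x$ elements of the fifth copy by 6 points each, and discard its other elements. Replace each element of the last copy by 0, 3 or 6 points, making $3j$ in all. On each block put the appropriate GDC of type $6^4$, $6^5$, $6^6$, $6^43^1$ or $6^53^1$ from Table 3. Words on different blocks meet at most once, so the union is the required GDC. ∎

**The induction.** We prove that a full code exists for every $n\ge8$ with $3\nmid n$. We also prove that it can be chosen with a free pair when $n\equiv2\pmod6$ and $n\ge14$.

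*Lengths 106–122 and all lengths from 130 on.* Fill the GDC of Lemma 5 using Lemma 3(i), with $x\ne1$ and $3j+w\ge10$. This gives all $n$ with $3\nmid n$ in $[24t+10,\,36t+2]$. These intervals, for $t=5,7,8,11,13,17,\dots$, cover all $n\ge130$. The case $t=4$ gives 106–122.

*Lengths $n\ge29$, $n\ne32$, with $n\equiv1,4\pmod{12}$ or $n\equiv2,5,8\pmod{24}$.* Write $n=4g+w$ with $w\in\{0,1,2\}$, and apply Lemmas 4 and 3.

*Lengths 46, 58, 59, 62, 70, 71, 82, 83, 86, 91, 92, 94, 95.* Apply Lemma 3(i) to the last eight GDCs of Table 3.

In all three cases, if $n\equiv2\pmod6$, then every filling code has length $\equiv2\pmod 6$ and at least 14. Each therefore has a free pair, and the filled code inherits one.

*All other lengths* are in Table 2 or just below it. For $n=20,26,32,38,44,68$ the pair $\{0,n/2\}$ is free. For $n=14$ the pair $\{0,1\}$ is free. This completes the induction.

**Multiples of 3.** Let $n\equiv1\pmod3$, $n\ge10$. A full code has $n(n-1)/6$ words, so some point lies in at most $2(n-1)/3$ supports. Delete that point and those words. At least $(n-1)(n-4)/6=U_6(n-1)$ words remain. Length 6 is in Table 2.

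## 5. The starting codes

Write $(b,c,d)=\langle0,b,c,d\rangle$ and $[p,q]=\langle p,q,0,p+q\rangle$. A code consists of all translates of the listed words modulo $n$, with these conventions.

- `{…}m^s` means that the enclosed words are multiplied by each of $1,m,\dots,m^{s-1}$.
- † means that only even translations are used.
- ‡ means that the translates of $[1,2]$ by $0,2,\dots,n-3$ are added.
- In four-character words, A, B, C, D stand for 10, 11, 12, 13.

Each entry is checked directly from (1). Lists of words $[p,q]$ have short hand tests.

**Test for distance 5.** The pairs $\{p,q\}$ must be disjoint, the differences $\pm(p-q)$ distinct, and the sums $p+q$ distinct and nonzero. This excludes double agreements. With $\pi(p)$ denoting the partner of $p$, it then suffices that
$$\pi(p)\ne2p,\qquad \pi(p)\pm\pi(-p)\notin\{0,\pm p\}.$$
Indeed, a word with 1 at 0 has other points $\{-p,\pi(p)-p,\pi(p)\}$. A word with 2 or 3 at 0 has other points $\pm\{p,\pi(p),p+\pi(p)\}$. The displayed conditions prevent two triples of the same kind from sharing two points.

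**Test for distance 6.** It suffices that all the $\pm p,\pm q,\pm(p-q)$ are distinct, that all the $p,q,p+q$ are distinct, and that $p+q\notin\{0,-p,-q\}$. The first two conditions say that words which agree meet only once. Any triple in $[p,q]$ has two of that word's own three differences, so a repeated triple would lie in a single orbit. The third condition excludes this. For ‡, include $[1,2]$ in the test. Its repeated difference $\pm1$ is harmless, because consecutive translates are not used.

Table 1 is from [1]. Up to translation and negation, so are the GDCs $6^4$ and $6^6$ and the distance-6 codes, except those marked ‡ and those of lengths 31, 32, 43, 55, 127.

**Table 1. Full codes of distance 5.**

```
12  (1,3,9)(2,7,5)(3,11,7)(4,10,2)(5,9,11)
14  {(1,2,10)}9^3 (4,10,7)(6,13,5)(2,5,4)
15  (1,2,4)(2,12,9)(3,9,13)(4,7,6)(5,13,1)(6,5,14)(7,11,12)
16† {(13,15,6)}11^2 (1,4,14)(11,9,15)(3,7,10)(6,2,1)(2,13,7)(7,14,12)
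    (5,1,3)(9,3,4)(12,6,9)⟨1,11,0,13⟩⟨1,5,2,11⟩⟨1,3,12,2⟩
17  {(1,7,6)}2^2 (6,2,9)(8,11,15)(3,1,2)(10,9,4)(4,8,1)(5,10,13)
19  {[1,3]}4^9
21  [3,19][2,14][6,13][8,10][15,16][11,17][5,9][1,4][7,18][12,20]
22† {(1,2,3)(2,7,4)(7,20,19)⟨1,3,5,8⟩}3^5
23  {[1,5]}2^11
24  {[1,10][8,21]}5^2 [3,7][4,18][6,11][13,15][14,22][17,23][19,20]
25  {[1,8][6,9][7,15][10,23]}2^2 [3,24][4,19][11,13][17,22]
27  {[13,17][7,22][6,14]}5^2 [1,10][5,21][9,12][15,25][18,23][19,20][24,26]
29  {[1,3][4,10]}7^7
30  {(1,2,4)(2,11,14)}23^3 (25,12,24)(26,6,7)(9,5,19)(12,7,13)
    (24,22,17)(13,3,21)(27,15,25)(10,24,15)
31  {[1,3]}7^15
32  {[13,18][19,30][3,31][11,14][8,27][2,12]}3^2 [5,23][15,21][20,28]
33  {[1,15][6,11][16,29][17,24][7,31][4,27][25,28]}5^2 [10,32][12,18]
35  {[1,3][7,20][22,25][29,34]}2^3 [8,24][13,27][16,17][19,26][21,32]
37  {[1,3][2,5]}7^9
38  {(32,26,21)(30,5,14)(7,37,13)}13^4
    (14,15,11)(21,35,29)(29,2,33)(37,28,18)(25,20,37)(3,22,28)
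39  {[11,34][2,31][21,27][18,29]}4^3
    [1,4][9,16][10,12][13,22][14,26][17,25][23,36]
40  {[1,18][4,7][9,36][17,35][22,24][16,23][31,39][2,30][33,38]}3^2 [5,15]
41  {[1,3][2,5][4,14][11,35]}10^5
42  {[1,18][5,38][4,6][22,27][7,25][9,41][16,17][20,28]}23^2
    [3,15][10,24][11,26][30,37]
43  {[1,3]}9^21
44  {(1,2,4)(2,14,7)(3,24,21)}5^4 (24,33,32)(36,39,28)(27,23,40)
    (16,35,14)(33,7,11)(18,38,1)(4,15,34)(9,22,33)(12,43,38)
45  {[13,23][4,28][18,31][6,20][21,44]}2^3
    [3,15][5,32][9,25][10,19][14,29][30,38][33,37]
47  {[1,5]}2^23
48  {[19,46][39,43][13,32][14,21][2,45][15,29][37,40][11,28][5,35]}29^2
    [4,6][12,20][18,34][26,36][30,42]
51  {[7,23][1,31][27,47][25,32][9,10][42,48]}2^3
    [5,30][8,44][12,17][16,24][19,29][21,38][34,37]
53  {[1,3][4,14]}10^13
54  {(1,2,4)(2,5,12)(5,11,1)(10,32,53)}29^4 (45,43,6)(12,53,30)(32,23,34)
    (51,18,11)(36,28,27)(24,50,41)(48,19,7)(11,38,9)(33,42,28)(15,30,36)
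55  {[1,3][5,18]}2^7 [15,42][49,54][23,44][28,38][11,51][31,53]
    [30,47][14,33][29,43][7,37][19,39][21,22][35,46]
56  {[30,38][11,44][12,17][39,40][16,18][1,53]}3^3
    [7,21][10,31][13,35][14,45][19,26][22,49][23,42][25,55][27,37]
57  {[13,30][8,31][11,53][35,43][3,7]}4^4
    [2,22][9,27][15,45][18,51][19,25][23,42][33,54][36,38]
59  {[1,6]}3^29
61  {[1,3][2,6]}12^15
63  {[7,24][15,38][8,20][32,61]}11^5 [2,9][16,42][17,30][18,43]
    [19,54][21,45][22,58][27,48][35,53][36,50][46,55]
87  {[57,74][44,71][14,69]}2^11 [7,22][9,67][11,24][18,48]
    [29,79][31,47][36,62][37,72][49,85][58,83]
```

**Table 2. Full codes of distance 6.**

```
6†  (1,2,3)
8   (1,3,5)
10† (1,2,8)(4,7,9)⟨1,3,6,7⟩
13  [4,3][2,8]
16† (1,2,3)(4,9,15)(6,13,14)⟨1,5,10,12⟩⟨1,11,9,14⟩
17‡ [8,5][4,10]
19  [8,7][2,16][10,4]
20  (1,4,7)(2,14,15)(9,5,17)
22† {(13,1,10)}3^3 (16,12,21)⟨1,17,13,21⟩⟨1,4,2,15⟩⟨1,8,0,12⟩
23‡ [9,6][11,7][8,13]
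25  [22,23][5,13][4,11][10,16]
26  [21,22][11,14][7,16][18,20]
28† {(1,3,6)}5^5 (24,14,17)(16,8,23)⟨1,5,12,17⟩⟨1,9,2,15⟩
31  {[5,3]}2^5
32  [7,1][14,12][21,29][13,9][15,10]
34† {(3,14,23)}7^5 (32,10,24)(16,13,20)(27,17,28)
    ⟨1,3,11,20⟩⟨1,19,7,22⟩⟨1,16,15,31⟩
35‡ [15,7][17,11][14,5][16,4][13,10]
38  {(1,3,30)(4,9,16)}7^3
41‡ [21,5][17,8][18,11][19,13][14,10][15,12]
43  {[7,3]}4^7
44  {(1,5,8)(2,39,36)}3^2 (9,27,40)(16,33,26)(19,32,30)
47‡ [24,15][20,12][17,10][13,41][21,16][22,18][14,11]
55  [27,8][26,6][25,4][24,22][10,48][16,5][12,54][23,14][18,15]
65‡ [8,5][16,7][24,11][32,15][19,44][26,22][18,53][34,20][27,55][36,59]
67  {[13,12]}3^11
68  {(1,43,63)(20,46,39)}11^3 (17,10,9)(44,47,25)(36,59,6)(31,29,4)(12,45,8)
79  {[24,23]}3^13
89‡ [8,5][16,9][24,11][32,15][40,19][48,23][56,27]
    [34,30][26,77][42,20][46,28][50,36][10,45][58,52]
103 {[7,6]}3^17
127 {[9,7]}25^21
```

Two further codes are listed in full, without translation.

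```
11  1234 3691 9753 1567 347A 91A8 265A 6748
    7A12 2897 0A45 4810 3508 8A63 0962 4529
14  467B 15B7 2A87 5608 8B5A 8C62 AC95 09BC 371A 1D23 16AC 25CD 36D9 4AD1
    087D BC31 2916 0425 9DA8 1849 7D56 5934 7B29 0A36 348C 230B BD40 7C04
```

**Table 3. GDCs.** For type $g^t$ or $g^th^1$, translate modulo $gt$. The groups are the residue classes modulo $t$, together with a group of $h$ extra points. Each letter `x` stands for its own three extra points $x_0,x_1,x_2$: in the translate by $a$, read it as $x_{a\bmod 3}$. The symbol `e:f` abbreviates the two words $\langle e,-e,x,0\rangle$ and $\langle x,0,-f,f\rangle$, with a fresh letter each time.

```
6^4      [2,3][10,15][6,13]
6^5      [3,1][18,26][7,21][13,19]
6^6      (1,10,14)(7,34,26)(25,4,21)(16,33,2)(5,28,8)
6^4 3^1  ⟨3,21,0,2⟩⟨1,23,8,14⟩⟨x,0,19,17⟩⟨13,23,x,0⟩
6^5 3^1  [8,1][14,12][21,27] 13:11
9^5      [12,36][19,8][31,32][16,43][7,4][6,28]
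12^5     [23,1][29,27][19,47][21,17][36,52][14,48][11,53][9,3]
12^7     [34,2][10,6][31,8][38,5][12,11][45,69]
         [17,58][18,54][22,59][40,13][9,64][3,68]
18^5     [22,14][18,16][27,71][43,9][32,69][31,7]
         [29,62][26,67][51,87][42,4][17,6][77,89]
12^4 9^1 [27,30][39,6][11,10]⟨x,0,5,19⟩⟨23,25,x,0⟩
         ⟨y,0,43,17⟩⟨7,41,y,0⟩⟨z,0,29,31⟩⟨13,35,z,0⟩
12^5 9^1 [11,7][3,51][6,42][22,21][31,33] 8:17 13:19 23:28
12^6 9^1 [17,10][34,1][43,70][25,4][52,67][23,9][37,40] 8:19 11:28 13:31
12^7 9^1 [33,45][30,66][22,59][40,13][41,17][26,11][9,64][38,6][3,68]
         1:23 4:31 5:50
```

## 6. The exceptional lengths

### Lower bounds

A single word suffices for $n=4$, and for $(n,d)=(5,6)$. For $(n,d)=(7,6)$ take 0123, 0456, 2345, 5612. For distance 5 take the following. All these codes are from [1].

```
5   0123 2304
6   0123 0245 1354 2431 3502 4510
7   0123 0245 0356 0461 1435 1642 2314 2630 4526 5613
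8   3752 2517 1367 2341 0542 6721 0765 4632 0614
    5673 3405 0326 4561 4713 2704 0153 1420 2650
9   0541 1803 0623 2304 1260 0864 4578 6812 5820 1327 0275 1586 2738 0358
    7851 3481 4716 2513 4605 6780 5762 0437 1452 1634 2647 3745 3876
10  8941 4876 4527 1784 5934 0817 1863 1670 1926 3701 4960 6987
    6723 3972 0159 2854 1237 2740 0485 4651 0324 3498 1402 0261
    7839 0638 0573 5768 3619 2386 7915 5890 0796 1345 2695 2908
11  46A9 3A20 0829 38A5 1852 0215 6891 3412 2874 2A81 6A17 5867
    0A94 240A 7813 3954 894A 5918 4761 1495 5704 1237 8A06 6902
    7A58 0456 4A73 4830 1389 3571 29A3 0678 5A42 1976 016A 0347
    9A65 379A 0583 1643 2596 07A2 4927 7980 563A 0931 2368 6725
13  the even translates modulo 12, with ∞ fixed, of
    ∞032 ∞927 0B∞8 072∞ 0547 035B 04B1 0963 0A84 1752 1346 0195
```

### Upper bounds by counting

If $d>n$, a code has at most one word. For $(n,d)=(5,5)$ the pairs of 1s are disjoint, so $A(5,5)\le2$. Consequently, for $(6,5)$ each point is zero in at most two words. Each word has two zeros, so $A(6,5)\le6$.

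For $(7,6)$, two words have equal entries in at most one coordinate. Five words contain 15 zeros and 10 ones, spread over seven coordinates. These produce at least $9+3$ equalities, but there are only 10 pairs of words. So $A(7,6)\le4$.

### The bound $A(7,5)\le10$

Suppose that there are 11 words. Then some point, say 0, carries 1 in four words. Their remaining supports are four triples on six points, any two sharing at most one point. So these six points are the edges of a $K_4$ whose vertices are the four words.

From each vertex draw three arrows, labelled by its three symbols. Opposite arrows have different labels. Hence the arrows with a given label form a directed 4-cycle or a directed triangle with a tail.

- If one label forms a 4-cycle, the other two are determined up to rotation. This gives Case I if that label is 1, and Case II otherwise.
- If no label forms a 4-cycle, the edges missed by the three labels partition $K_4$ into three paths of length two. This partition is unique up to isomorphism, and the arrows are then determined up to symmetry. This is Case III.

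Thus, up to renaming points and exchanging the symbols 2 and 3, there are three cases. In each, let $u,v$ be the two points that carry 1 in none of the four words. Below are all words at distance at least 5 from those four. They are sorted by whether they have 1 at $u$ only (A), at $v$ only (B), at both (C), or at neither (R).

```
Case I: 0145 0261 0352 0436
A 1526 1523 1563 2514 2543 2513 2534 2546 3514
  3564 3516 4512 4513 4521 4523 4562 4520 2504
B 1623 1624 1632 1653 2635 2643 2654 3614
  3624 3641 3615 4651 4612 4625 1603 3610
C 5614 5612 5623 5643 5613 5631 5624 5642 5610 5620 5603 5604
R 1234 2314 3421 1423 1324 2413 1326 1364

Case II: 0415 0621 0532 0346
A 1354 1362 1325 1324 1365 1462 1463 1423 1543 1524
  1564 1563 1654 1634 1635 1653 1560 1506 1350
B 2351 2354 2365 2314 2453 2463 2431 2456 2541
  2516 2564 2653 2634 2645 2654 2310 2403 2460
C 1263 1264 1265 1236 1256 1254 1253 1234 1243 1240 1204 1203 1250
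R 4563 4653 4526 4652 3561 5613 5604

Case III: 0154 0621 0235 0346
A 1562 1523 1536 1563 2541 2516 2564 3524 3512
  3562 3561 5634 5613 5642 3510 3501 5603
B 1462 1463 1423 1432 2416 2463 2413 2456 3415 3452
  3412 4615 4632 4613 4653 4652 4605 2410 2460
C 4512 4513 4516 4531 4561 4523 4563 4526 4562 4560 4520 4502 4503
R 1263 1243 1362 1365 2314 3652 3615 1302
```

The other seven words must include two from R, three from A, or four from B ∪ C. The possibilities compatible with (1) are as follows, with slashes separating alternatives.

```
I    R    2413 + 1326/1364
     A    4520 2513 3564;  2504 4513 1526
II   R    3561 + 4653/4526/4652/5604;  5613 + 4526/4652
     A    1560 1634 1325;  1506 1462 1354;  1506 1325 + 1462/1463/1634;
          1350 1524 1463;  1350 1564 1423
     B,C  2460 2516 2354 1203
III  R    3652 + 1263/1243/2314;  3615 + 1263/1243/1302;  1365 + 1243/2314
     A    3510 5634 + 1562/2541;  3501 5634 + 1562/2516;
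          5603 3524 + 1562/2516;  5603 2564 3512
     B,C  4605 2410 1463 3452;  2460 4615 1432 4503
```

The last step is a finite check. For each of these 35 sets, delete from its case list the words that conflict with it under (1), and compare the survivors with one another. None of the 35 sets extends to seven words. Hence $A(7,5)\le10$, and the theorem is proved. ∎
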